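\documentclass[pra,11pt,onecolumn]{revtex4}
\usepackage{times,amsmath,amssymb}

\begin{document}

\title{Further comment on ``Controlled mutual quantum entity authentication using entanglement swapping'': a general attack and a repair with unlimited key reuse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gao [arXiv:1510.01347] showed that the center, Charlie, can steal the key in the protocol of Kang {\it et al.} We prove that a center who relays the users' messages can break, without detection, every stabilizer protocol in which the key acts through Pauli operators, whatever key-independent checks are added. We then give a repair that uses the same GHZ-like states and a fixed key of $3\lambda$ bits, kept until the first rejection. The probability that Charlie ever impersonates a user or steals this key unnoticed is at most $20/(2^\lambda-5)$, however many sessions are run.
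\end{abstract}

\maketitle

In the controlled mutual quantum entity authentication (CMQEA) protocol of Kang {\it et al.} [1], a center, Charlie, distributes GHZ-like states with which Alice and Bob verify that they hold the same key. Gao [2] observed that Charlie learns this key, unnoticed, by measuring the states before he sends them (see also [3]). Kang {\it et al.} answered with an entanglement correlation check and with random numbers [4], which led to another attack [5] and another revision [6]. Each of these attacks concerns one particular protocol. Elsewhere, rigorous ways of keeping a key usable have been developed, namely quantum key recycling [7-10] and repeated quantum key distribution [11,12]. They bound the error of one session, so for sessions of a fixed size the total bound grows with the number of sessions and eventually says nothing.

In this Comment we prove two results. Result (I) extends Gao's conclusion from one protocol to a whole class, with any number of rounds and with arbitrary key-independent checks. Result (II) is a CMQEA protocol, with fixed key and fixed session size, whose total security error does not depend on the number of sessions. To our knowledge no such bound was known, and we show that it is false for recycling schemes such as that of [10]. We describe the attack first and the repair afterwards.

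Let us recall how the key is used in [1]. Each GHZ-like state is $(|0\rangle_C|\Psi^+\rangle_{AB}+|1\rangle_C|\Phi^+\rangle_{AB})/\sqrt2$. A two-bit key block $(\alpha,\beta)$ uses two such states. One user applies $X^\alpha Z^\beta$ to one qubit, and Charlie measures his qubits in the $Z$ basis, with outcomes $c,c'$. The users' four qubits then have $Z^{\otimes4}=(-1)^{\alpha+c+c'}$ and $X^{\otimes4}=(-1)^\beta$. Their Bell measurement outcomes $a,b$, labelled by the eigenvalues of $ZZ$ and $XX$, therefore obey
\begin{equation}
a+b=(\alpha,\beta)+(c+c',0)\pmod 2 ,
\end{equation}
and this is the relation they verify. If both outcomes are made public, Charlie gets the key just by listening.

To treat less transparent protocols we let Charlie, like a telephone company, carry all messages between the users and alter them without noticeable delay. The attack in [2] does not need this power. It is nevertheless the standard assumption for this task, because users who already had an authentic channel would not need to authenticate each other.

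We call a protocol {\it Pauli-keyed} if each session has the following form.

(a) It begins with an arbitrary key-independent procedure, which may include entanglement tests of any kind. When honestly executed, this procedure passes and leaves the working qubits of the three parties, ancillas included, in a fixed pure stabilizer state. Its records are not used again.

(b) Finitely many steps follow, with the parties acting in a fixed order. In step $j$ the acting party may announce a freshly drawn {\it label}, whose distribution depends only on earlier labels. The party applies to its working qubits a Clifford unitary $U_j$ determined by the labels so far. If it is a user, it then applies a Pauli operator $P_j(k)$, which may be any function of the key $k$ and of these labels. Finally it sends a prescribed subset of its qubits, possibly empty, to another party.

(c) Each transmission may be protected by any key-independent procedure, such as decoy qubits or a secret permutation, that passes and delivers the qubits intact when honestly executed.

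(d) Each user accepts if prescribed qubits in his or her possession all read $0$ at the end. In an honest session with equal keys, both users accept with certainty.

Much classical processing fits this form. A measurement is a CNOT onto an ancilla that is kept. A private random bit is a measured $|+\rangle$. A classical message is a qubit of which sender and receiver keep such copies. Sums modulo 2 and classically controlled Pauli operators are Clifford gates, and a parity check made midway is a qubit left untouched until the end. In particular the protocol of [1] is Pauli-keyed.

{\bf Result (I).} {\it Against every Pauli-keyed protocol Charlie has a strategy with the following properties. Everything that Alice sees is distributed exactly as in an honest session, and the same is true for Bob. In a session with label sequence $w$, Charlie obtains the value $Q_w(k)$ of a known function of the key. If $Q_w(k')=Q_w(k)$, then users holding $k$ and $k'$ accept each other with certainty in a session with labels $w$.}

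Charlie runs two copies of the session side by side. In the first, the real Alice talks to a Bob and a center simulated by Charlie. In the second, the real Bob talks to a simulated Alice and center. Charlie executes the procedures (a) and (c) honestly in each copy, so they pass. Every label announced by a real user is repeated in the other copy, and the center uses the same honestly drawn labels in both. The only thing Charlie lacks is $P_j(k)$. His simulated users apply instead Pauli operators $Q_j$, which he finds as follows.

Fix the labels. Let $|k,k'\rangle$ be the current state of the working qubits when Alice's steps use $P_j(k)$ and Bob's use $P_j(k')$. An entry $Q$ means that the operators $Q_j$ are used instead. Thus the two copies are in the states $|k,Q\rangle$ and $|Q,k\rangle$, while $|Q,Q\rangle$ is a stabilizer state that Charlie can compute.

Suppose that step $j$ is Alice's; Bob's steps are symmetric. Let $M$ be the qubits she sends and $R$ those she retains. Put $|\chi\rangle=U_j|Q,Q\rangle$, let $S$ be its stabilizer group, and let $G$ be the subgroup of $S$ acting trivially on $R$. Once the real Alice has sent $M$, Charlie holds all qubits of the first copy outside $R$. He measures generators of $G$ on them. By a fixed rule he chooses a Pauli operator $Q_j$ on $M$ that anticommutes with exactly those generators that gave $-1$. His simulated Alice then performs step $j$ in the second copy with this $Q_j$.

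We must show that $Q_j$ exists and that these measurements leave no trace. We ignore global phases and prove the following by induction. For all keys $k,k'$ that have produced the same $Q_j$ so far, there are Pauli operators $D_A(k)$ on Alice's current qubits and $D_B(k')$ on Bob's such that
\begin{equation}
|k,Q\rangle=D_A(k)|Q,Q\rangle,\quad
|Q,k'\rangle=D_B(k')|Q,Q\rangle,\quad
|k,k'\rangle=D_A(k)D_B(k')|Q,Q\rangle .
\end{equation}
Initially both operators are the identity. A step of the center commutes with them and preserves Eq.~(2).

After a step of Alice the first copy is in the state $E|\chi\rangle$, where $E=P_j(k)U_jD_A(k)U_j^\dagger$ is a Pauli operator on $R\cup M$. This is an eigenstate of every element of $G$. Charlie's outcomes are therefore determined by $k$ and the labels, and the state is undisturbed. The factor of $E$ on $M$ has the required commutation relations, so $Q_j$ exists, and $EQ_j$ commutes with $G$.

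We now use the cleaning argument of stabilizer coding [13]. Regard Pauli operators as vectors of a binary symplectic space, and let $\mathcal P_R$ be the subspace of those supported on $R$. Since $S^\perp=S$ and $G=S\cap\mathcal P_R^\perp$, we have $G^\perp=S+\mathcal P_R$. Hence $E=D_A'Q_jg$ for some $g\in S$ and some $D'_A$ on $R$. After the step, $|Q,Q\rangle$ has become $Q_j|\chi\rangle$, and the three states in Eq.~(2) have become
\[
E|\chi\rangle=D'_AQ_j|\chi\rangle,\qquad
Q_jD_B|\chi\rangle=D_BQ_j|\chi\rangle,\qquad
ED_B|\chi\rangle=D'_AD_BQ_j|\chi\rangle .
\]
This is Eq.~(2) with $D_A(k)$ replaced by $D_A'$, which completes the induction.

Let $Q_w(k)$ be the list of all the $Q_j$. By Eq.~(2), the final states $|k,Q\rangle$, $|k,k'\rangle$ and $|k,k\rangle$ differ only by unitaries on Bob's qubits, so Alice's reduced state is the same in all three. Likewise Bob's reduced state is the same in $|Q,k'\rangle$, $|k,k'\rangle$ and $|k',k'\rangle$. The labels have their honest distribution. Together with (d), this proves Result (I).

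If for every $w$ unequal keys cause a rejection with nonzero probability, then $Q_w$ is injective, and {\it one session reveals the whole key}. By Eq.~(1) this is the case in [1]. In every other case Charlie still learns to impersonate either user, by the usual counting argument of learning theory [14]. For an $\ell$-bit key, he attacks $m=\lceil(\ell+\ln\delta^{-1})/\delta\rceil$ sessions and picks any $k'$ consistent with his data. A candidate with $\Pr_w[Q_w(k')\ne Q_w(k)]>\delta$ survives with probability at most $e^{-\delta m}$, and $2^\ell e^{-\delta m}\le\delta$. So, except with probability $\delta$, his key is accepted in either role with probability at least $1-\delta$.

Thus correlation checks and random numbers, the two kinds of countermeasure proposed in [4], cannot stop a relaying center as long as the checks do not use the key and the numbers serve as additive masks, Pauli masks or labels. This is a statement about the class; we have not compared the individual variants in [4-6] with it step by step. The more recent protocol of Dutta and Pathak [15] is Pauli-keyed, with the disclosed positions as labels. It is therefore broken if its classical channel, assumed there to be unjammable, passes through Charlie.

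The attack works because the measurement outcomes in the two copies are allowed to differ. Our repair makes the key authenticate the outcome of an entanglement test. Its ingredients are known: the purity-testing code of Barnum {\it et al.} [16], a padded polynomial hash in the manner of Wegman and Carter [17], and a secret token returned as confirmation [10,12]. The new point is that, in the order given below, they yield an error that does not accumulate.

Let $q=2^\lambda$ with $\lambda\ge5$, let $\mathbb F$ be the field of $q$ elements, and label the computational basis of $3\lambda$ qubits by $\mathbb F^3$. For $e=(e_X,e_Z)\in\mathbb F^3\times\mathbb F^3$ define the Pauli operator
\[
W(e)|\xi\rangle=(-1)^{{\rm Tr}(e_Z\cdot\xi)}|\xi+e_X\rangle ,
\]
where Tr is the trace from $\mathbb F$ to $\mathbb F_2$. The operators $W(e)$ and $W(v)$ commute exactly when ${\rm Tr}[e,v]=0$, where $[e,v]=e_X\cdot v_Z+e_Z\cdot v_X$. For $u\in\mathbb F$ put $v_u=(1,u,u^2,u^3,u^4,u^5)$. As $z$ runs over a basis of $\mathbb F$ over $\mathbb F_2$, the $W(zv_u)$ are $\lambda$ independent commuting Pauli operators. Fix a Clifford unitary $V_u$ that maps them, up to phases, to $Z_1,\dots,Z_\lambda$.

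The key $(k_1,k_2,k_3)$ is uniform in $\mathbb F^3$ and is never updated. For $x=(r,u,y)\in\mathbb F^3$ let
\begin{equation}
h(x)=k_1r+k_1^2u+k_1^3y+k_2 .
\end{equation}
For each session Charlie distributes $3\lambda$ GHZ-like states. To authorize the session he measures his qubits in the $Z$ basis and tells the outcomes to Bob, who applies $X$ wherever the outcome is $0$. The users should now share $|\Phi\rangle=|\Phi^+\rangle^{\otimes3\lambda}$. They proceed as follows, each using the values that he or she has sent or received.

A1. Once she holds her qubits, Alice sends a uniformly random $r\in\mathbb F$.

B1. Once he holds his corrected qubits and $r$, Bob draws a uniformly random $u\in\mathbb F$. He applies the complex conjugate $\bar V_u$, measures in the computational basis, obtains $(y,s_B,s'_B)$, and sends $(u,y)$.

A2. Alice applies $V_u$, measures likewise, and obtains $(y_A,s_A,s'_A)$. She rejects if $y_A\ne y$. Otherwise she sends the tag $\tau=h(r,u,y)+s_A$.

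B2. Bob accepts if $\tau=h(r,u,y)+s_B$, and in that case sends $\tau'=k_3+s'_B$. Otherwise he rejects.

A3. Alice accepts if $\tau'=k_3+s'_A$. Otherwise she rejects.

Each user runs one session at a time, counts a time-out as a rejection, and never uses the key again after rejecting. Since $(V_u\otimes\bar V_u)|\Phi\rangle=|\Phi\rangle$, honest sessions are always accepted.

We trust the users' devices and give Charlie everything else. He prepares arbitrary states, alters messages, chooses adaptively which user moves next, sees all decisions, and keeps a quantum memory across sessions. To define his success we use matching conversations, as in [18].

Each user numbers his or her own sessions. Session $t$ is {\it tested} if Bob's $t$-th step B1 occurs while Alice is waiting between her $t$-th steps A1 and A2. It is {\it matched} if, in addition, Alice then performs A2 with the same triple $(r,u,y)$ as Bob. Bob's decision in B2 is {\it proper} if the session is matched and he is checking the tag that Alice has already sent in it. Alice's decision in A3 is proper if Bob's was and she is checking the $\tau'$ that he has already sent in that session. Let Break be the event that some improper decision is an acceptance. Let $\Omega$ be the event that Charlie is undetected when he stops, that is, every session opened by a user has ended in that user's acceptance.

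{\bf Result (II).} {\it Put $\varepsilon=5/(q-5)$. For every strategy of Charlie and every number of sessions,}
\begin{equation}
\Pr[\,\text{Break, or }\Omega\text{ occurs and Charlie guesses the key}\,]\le4\varepsilon .
\end{equation}
{\it Moreover, let $\rho_{KC}$ be the subnormalized state of the key and Charlie's memory on $\Omega$, and let $\pi_K$ be the uniform key state. Then for some subnormalized state $\omega_C$,}
\begin{equation}
\tfrac12\|\rho_{KC}-\pi_K\otimes\omega_C\|_1\le\sqrt\varepsilon+2\varepsilon .
\end{equation}

The idea is to bound the weight of an undetected error in each session by a small multiple of the probability that this session is the last. These probabilities add up to at most one.

We begin with the test. Define two projectors on the users' qubits by their action after $V_u\otimes\bar V_u$. The projector $N_u$ (a noticed error) selects $y_A\ne y$. The projector $H_u$ (a hidden error) selects $y_A=y$ with the remaining $2\lambda$ pairs orthogonal to $|\Phi^+\rangle^{\otimes2\lambda}$. Then $N_u$, $H_u$ and $\Phi=|\Phi\rangle\langle\Phi|$ are mutually orthogonal.

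The states $(W(e)\otimes I)|\Phi\rangle$ form an orthonormal basis, and $V_u\otimes\bar V_u$ maps them to $(V_uW(e)V_u^\dagger\otimes I)|\Phi\rangle$. So each is an eigenvector of $N_u$, with eigenvalue $0$ exactly when $W(e)$ commutes with all $W(zv_u)$, that is, when $[e,v_u]=0$. For $e\ne0$, $[e,v_u]$ is a nonzero polynomial in $u$ of degree at most five. Hence $\mathbb E_uN_u\ge(1-5/q)(I-\Phi)$. Since $H_u\le I-\Phi-N_u$, we obtain
\begin{equation}
\mathbb E_uH_u\le\frac5q(I-\Phi)\le\varepsilon\,\mathbb E_uN_u .
\end{equation}

Next we introduce two modified experiments. In Experiment 1 a referee turns every improper decision into a rejection. If the comparison would have succeeded, he privately records Break. Runs without Break are the same as in reality, so the probability in Eq.~(4) is unchanged. In this experiment each user makes at most one improper decision, and neither gets past an unmatched session. Experiment 2 has one further change. In each tested session, just after $u$ is drawn, the referee measures $\{H_u,I-H_u\}$ and discards the run if he finds $H_u$. Probabilities in Experiment 2 count only undiscarded runs and are not renormalized.

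In Experiment 1, let $p_t$ be the probability that session $t$ is tested. Let $\rho_t$, of trace $p_t$, be the state of that session's qubits on this event, just before $u$ is drawn. Both users already hold their qubits, and $u$ is fresh. Session $t+1$ can be tested only if Alice measures her qubits with this same $u$ and finds $y_A=y$. Nothing that Charlie does in between touches these qubits, so
\[
p_{t+1}\le p_t-\mathbb E_u{\rm tr}(N_u\rho_t).
\]
Summing over $t$ and using Eq.~(6) gives
\begin{equation}
\sum_t\mathbb E_u{\rm tr}(H_u\rho_t)\le\varepsilon\sum_t(p_t-p_{t+1})\le\varepsilon .
\end{equation}

Now purify both experiments, including the key, the random choices and the log of the moves, and pad them with idle moves to a fixed length. Let $H^{(i)}$ be the projector that applies $H_u$, controlled on $u$, if move $i$ is step B1 of a tested session, and is zero otherwise. Let $\psi_i$ and $\phi_i$ be the vectors of Experiments 1 and 2 just before this projector would act. The two evolve by the same isometries, except that $\phi_i$ is multiplied by $I-H^{(i)}$. As in Sen's noncommutative union bound [19], we write
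\[
\psi_i-(I-H^{(i)})\phi_i=H^{(i)}\psi_i+(I-H^{(i)})(\psi_i-\phi_i).
\]
The two terms on the right are orthogonal, so move $i$ increases the squared distance by at most $\|H^{(i)}\psi_i\|^2$. The sum of these quantities is the left side of Eq.~(7). The final vectors therefore satisfy
\begin{equation}
\|\psi-\phi\|\le\sqrt\varepsilon .
\end{equation}

It remains to analyze Experiment 2. In a matched session that passes A2, the users' qubits have been acted on by
\[
\langle y,s_A,s'_A|\langle y,s_B,s'_B|(V_u\otimes\bar V_u)(I-H_u)
=\frac{\delta_{s_As_B}\delta_{s'_As'_B}}{q}\,\big(\langle y,y|\otimes\langle\Phi^+|^{\otimes2\lambda}\big)(V_u\otimes\bar V_u).
\]
Thus the users' pads agree, and they are uniform and independent of everything else, including the key. In such a session we may draw $\tau$ and $\tau'$ as fresh uniform elements, and let the users compare what they receive with these elements. The key is not needed for this.

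The only other key-dependent message is a tag sent by Alice in an unmatched session, and there is at most one. It contains $k_2$, which has not been needed so far. We may therefore draw this tag uniformly too, and regard its equation as defining $k_2$. The results of improper comparisons never influence the run. So the whole run can be generated without the key. At every moment $(k_1,k_3)$ is uniform and independent of the run so generated, and the whole key is so unless an unmatched tag has been sent.

Consider Alice's improper decision, if she makes one. In an unmatched session it succeeds with probability $1/q$, because $k_3$ is uniform. In a matched session, either $\tau'$ has been sent and she has received something else, or it has not been sent and Charlie must guess it. Her decision thus contributes at most $1/q$ to the probability of Break.

Consider Bob's improper decision, made in session $t$, at the moment he makes it. All earlier sessions were matched, and Alice has not passed session $t$. There are four cases.

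(i) Alice has sent a tag in session $t$ and the session is matched. Then Bob has received a different value, and the comparison fails.

(ii) Alice has sent no tag in session $t$. Then $k_2$ is uniform, and the comparison succeeds with probability $1/q$.

(iii) Alice has sent a tag $\tau$, and her triple differs from Bob's by $(\Delta r,\Delta u,\Delta y)\ne0$. The received value $\tilde\tau$ succeeds only if
\[
k_1\Delta r+k_1^2\Delta u+k_1^3\Delta y=\tau+\tilde\tau+s_A+s_B .
\]
At most three values of $k_1$ satisfy this, so the probability is at most $3/q$.

(iv) Alice has sent a tag and the triples agree, but the session was not tested. Then either B1 preceded A1 and Alice drew the very $r$ that Bob had already received, or A2 preceded B1 and Bob drew the very $u$ that Alice had already received. At most one such late draw occurs in a run, so this case has probability at most $1/q$.

Cases (i)-(iii) exclude one another, so Bob's decision contributes at most $3/q+1/q$. Hence Break has probability at most $5/q$ in Experiment 2.

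On $\Omega$ no unmatched tag has been sent in that experiment, since Alice would not have accepted that session. The state on $\Omega$ is therefore exactly of the form $\pi_K\otimes\omega_C$. So the event in Eq.~(4) has probability at most $5/q+q^{-3}\le\varepsilon$ in Experiment 2. By Eq.~(8), its probability in Experiment 1 is at most $(\sqrt\varepsilon+\sqrt\varepsilon)^2$, which proves Eq.~(4).

By Eq.~(8) again, the states on $\Omega$ in the two experiments are within trace distance $\sqrt\varepsilon$. The real state on $\Omega$ exceeds that of Experiment 1 by a positive operator of trace at most $\Pr[\text{Break}]\le4\varepsilon$. This proves Eq.~(5). The bound on Break also holds for an infinite run, being the limit of the same bound for its finite initial parts.

Charlie keeps his role as controller. If he withholds his outcomes and Bob guesses them, the users share $(W(e)\otimes I)|\Phi\rangle$ with $e_Z=0$ and $e_X$ uniform. For $u\ne0$ the value $[e,v_u]$ is then uniform, so A2 is passed with probability at most $2/q$.

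For $\lambda=64$, a key of 192 bits and 192 GHZ-like states per session make the bound in Eq.~(4) smaller than $2^{-59}$. An $\ell$-bit key can always be guessed with probability $2^{-\ell}$, so the key length is asymptotically within a factor of three of the optimum. The repair also lies just outside the class broken above. If the single term $k_1^3y$ is deleted from Eq.~(3), the protocol becomes Pauli-keyed, with labels $r$ and $u$, and Result (I) applies.

The repair has two costs. The users must store and process $3\lambda$ qubits, and one rejection retires the key. Some limit on rejections is unavoidable, since Charlie could otherwise try every key. On noisy lines, any key-independent entanglement distillation may precede A1 and B1. Result (II) then remains valid, because Charlie could have run the distillation himself and handed its output to the users.

Finally, a bound like Eq.~(5) cannot be obtained by a sharper analysis of schemes that send their key-dependent state in one piece. Suppose that each session hands Charlie a fresh copy of a state $\varrho_k$ that is accepted with certainty, as the authentication scheme of [10] does for a fixed message. The $\varrho_k$ are not all equal, or anyone could prepare an accepted state. We adapt the protective-measurement attack on quantum money [20]. Choose a Hermitian operator $J$ such that the numbers $\mu_k={\rm tr}(\varrho_kJ)$ lie in $(0,\pi)$ and are distinct for distinct states. Charlie prepares a probe in $|+\rangle$ and, controlled on it, applies $e^{iJ/L}$ to $L$ successive transmissions. The overlap of the two purified branches is
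\[
[{\rm tr}(\varrho_ke^{iJ/L})]^L=[1+i\mu_k/L+O(L^{-2})]^L\longrightarrow e^{i\mu_k}.
\]
As $L$ grows, the joint state thus approaches, in norm, the undisturbed state tensored with the probe state $(|0\rangle+e^{i\mu_k}|1\rangle)/\sqrt2$. A number of probes independent of $L$ identifies $\varrho_k$ with any desired confidence, while the probability of any rejection tends to zero. The number of sessions needed may be enormous, so this does not contradict [10]. It does show that the error of such schemes really accumulates.

In conclusion, the weakness found by Gao is shared by all Pauli-keyed protocols: a center who relays the messages learns a working key, and no key-independent check can expose him. Once the key also authenticates the outcome of a freshly chosen entanglement test, the same GHZ-like states give controlled mutual authentication with one exponentially small error bound for the entire life of the key.
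\\

\noindent {\bf References}

\noindent[1] Kang M S, Hong C H, Heo J, Lim J I and Yang H J 2015 {\it Chin. Phys. B} {\bf 24} 090306

\noindent[2] Gao G 2015 arXiv:1510.01347

\noindent[3] Gao G and Wang Y 2017 {\it Commun. Theor. Phys.} {\bf 67} 33

\noindent[4] Kang M S, Heo J, Hong C H {\it et al.} 2018 {\it Quantum Inf. Process.} {\bf 17} 159

\noindent[5] Wang Q {\it et al.} 2020 {\it Quantum Inf. Process.} {\bf 19} 125

\noindent[6] Kang M S {\it et al.} 2020 {\it Quantum Inf. Process.} {\bf 19} 124

\noindent[7] Bennett C H, Brassard G and Breidbart S 2014 {\it Nat. Comput.} {\bf 13} 453

\noindent[8] Hayden P, Leung D W and Mayers D 2016 arXiv:1610.09434

\noindent[9] Portmann C 2017 {\it Proc. EUROCRYPT 2017} (arXiv:1610.03422)

\noindent[10] Fehr S and Salvail L 2017 {\it Proc. EUROCRYPT 2017} p. 311 (arXiv:1610.05614)

\noindent[11] Fung C H F, Ma X and Chau H F 2010 {\it Phys. Rev. A} {\bf 81} 012318

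\noindent[12] De Lazzari C, Stocco F, Signorini E {\it et al.} 2026 arXiv:2603.25496

\noindent[13] Bravyi S and Terhal B 2009 {\it New J. Phys.} {\bf 11} 043029

\noindent[14] Blumer A, Ehrenfeucht A, Haussler D and Warmuth M K 1987 {\it Inf. Process. Lett.} {\bf 24} 377

\noindent[15] Dutta A and Pathak A 2024 arXiv:2405.14987

\noindent[16] Barnum H, Cr\'epeau C, Gottesman D, Smith A and Tapp A 2002 {\it Proc. 43rd IEEE FOCS} p. 449

\noindent[17] Wegman M N and Carter J L 1981 {\it J. Comput. Syst. Sci.} {\bf 22} 265

\noindent[18] Bellare M and Rogaway P 1994 {\it Proc. CRYPTO '93} p. 232

\noindent[19] Sen P 2011 arXiv:1109.0802

\noindent[20] Nagaj D, Sattath O, Brodutch A and Unruh D 2016 {\it Quantum Inf. Comput.} {\bf 16} 1048

\end{document}
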